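\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[a4paper,left=2.7cm,right=2.7cm,top=3cm,bottom=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\Ext}{\operatorname{ext}}

\title{Measures of maximal entropy of strongly irreducible subshifts:\\ an area law and a universality theorem}
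\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A strongly irreducible $\ZZ$-subshift has one measure of maximal entropy, and that measure has no
non-trivial factor of zero entropy. We ask what strong irreducibility implies on $\ZZ^d$ with
$d\geq2$, and find a threshold at surface order. Every zero-entropy factor of a measure of maximal
entropy has finite slow entropy at the scale $\exp(n^{d-1})$. Conversely, for every subshift $Y$ with
$\exp(O(n^{d-1}))$ patterns on cubes of side $n$, there is a strongly irreducible subshift whose
measures of maximal entropy are, up to isomorphism, exactly the products of the invariant measures of
$Y$ with one fixed Bernoulli shift. Both statements are proved for all finitely presented amenable
groups that are not virtually cyclic. As applications, 1)~every metrizable Choquet simplex is the
simplex of measures of maximal entropy of a strongly irreducible $\ZZ^d$-subshift; 2)~a free ergodic
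$\ZZ^{d-1}$-action arises as the Pinsker factor of such a measure if and only if its entropy is
finite; 3)~a strongly irreducible subshift with a safe symbol may have no invariant Gibbs measure.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The measures of maximal entropy of a subshift are its equilibrium measures for the zero interaction.
In one dimension, a uniform mixing condition on the space of configurations is enough to control them.
Call a subshift \emph{strongly irreducible} if any two of its patterns can be combined as soon as the
distance between their supports exceeds a fixed gap.

\begin{theorem}[Bowen \cite{Bow74}, Ledrappier \cite{Led77}]
\label{thm:1d}
A strongly irreducible $\ZZ$-subshift has a unique measure of maximal entropy. The Pinsker factor of
this measure, that is, its largest factor of zero entropy, is trivial.
\end{theorem}

In higher dimensions, the main tool is the theorem of Dobrushin, Lanford and Ruelle. In the form given
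to it by Barbieri, G\'omez, Marcus and Taati \cite{BGMT}, it says that the measures of maximal entropy
of a strongly irreducible subshift over an amenable group coincide with its invariant Gibbs measures,
provided that the subshift has the \emph{topological Markov property}. A Gibbs measure may display
long-range order, and the Pinsker factor is the natural record of that order. This article is about
two questions. Which long-range order is compatible with strong irreducibility and maximal entropy?
How much of the theory survives without the Markov property?

Let $\GG$ be an amenable group with a finite symmetric generating set $S$. We write $B(R)$ for the ball
of radius $R$ around the identity in the Cayley graph, and $\partial U$ for the set of edges with
exactly one endpoint in $U$. The set of patterns that a subshift $Y$ shows on a finite set $U$ is
denoted by $L_U(Y)$. We say that $Y$ satisfies the \emph{area law} if there is a constant $K$ such that
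\begin{equation}
\label{eq:area}
	\log\abs{L_U(Y)}\leq K\abs{\partial U}\qquad\text{for every finite $U\subseteq\GG$.}
\end{equation}
Such a subshift has zero entropy. On $\ZZ^d$ it is enough to test cubes: \eqref{eq:area} holds for some
$K$ if and only if $\log\abs{L_{[0,n)^d}(Y)}=O(n^{d-1})$ (Section~\ref{apx:cubes}).

The measure-theoretic counterpart of the pattern count is due to Katok and Thouvenot \cite{KT97}. For a
finite partition $P$ of a measure-preserving system, let $N_P(U,\varepsilon)$ be the least number of
closed balls of radius $\varepsilon$, in the normalized Hamming metric on $P^U$, whose union contains
the $P$-name over $U$ with probability at least $1-\varepsilon$. The growth of these numbers defines
the \emph{slow entropy} of the system.

\begin{theorem}
\label{thm:main}
Let $\GG$ be a finitely generated amenable group.
\begin{enumerate}[label={\rm(\alph*)}]
\item\label{thm:main:a} \textup{(Obstruction)}
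	Let $X\subseteq\Sigma^\GG$ be strongly irreducible with gap $R$, let $\mu$ be a measure of maximal
	entropy on $X$, and let $P$ be a finite partition of zero entropy. For every F\o lner sequence
	$(F_n)$ and every $\varepsilon\in(0,1)$,
	\[
		\log N_P(F_n,\varepsilon)\leq\big(\abs{B(R)}\log\abs{\Sigma}\big)\abs{\partial F_n}+C_\varepsilon
	\]
	for all large $n$, where $C_\varepsilon$ depends only on $\varepsilon$.
\item\label{thm:main:b} \textup{(Realization)}
	Suppose that $\GG$ is finitely presented and not virtually cyclic. Let $Y$ be a non-empty subshift
	that satisfies the area law. There exist a strongly irreducible subshift $X$ with a safe symbol, a
	Bernoulli system $\mathbf B$, and an affine homeomorphism $\nu\mapsto\mu_\nu$ from the invariant
	probability measures on $Y$ onto the measures of maximal entropy on $X$, such that for every $\nu$,
	\[
		(X,\mu_\nu)\cong(Y,\nu)\times\mathbf B .
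	\]
	The Pinsker factor of $(X,\mu_\nu)$ is $(Y,\nu)$.
\end{enumerate}
\end{theorem}

\noindent
A symbol is \emph{safe} if it can be written at any set of sites of any configuration without leaving
the subshift. The proof of Theorem~\ref{thm:main} is in Section~\ref{sec:proof}.

On $\ZZ^d$ with $d\geq 2$, the two parts meet at the scale $\exp(n^{d-1})$. No assumption of mixing,
computability or robustness is made on $Y$. The theorem does not, however, characterize the Pinsker
factors completely: the condition in~\ref{thm:main:a} is measure-theoretic, the one
in~\ref{thm:main:b} is topological, and we do not know an isomorphism invariant that is both necessary
and sufficient. Corollary~\ref{cor:rank} below gives a class on which the two conditions agree. Also,
the subshifts in~\ref{thm:main:b} are in general not of finite type. This cannot be avoided, because
there are only countably many subshifts of finite type (SFTs).

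The following earlier results are the closest that we know.
\begin{enumerate}[label=$\bullet$]
\item Burton and Steif \cite{BS94,BS95} showed that uniqueness in Theorem~\ref{thm:1d} fails for
	$d\geq2$. They built strongly irreducible SFTs with any finite number of ergodic measures of maximal
	entropy, and with a continuum of them when $d\geq3$. As they do, we imitate low temperature by
	making many copies of some of the symbols.
\item Strictly below the maximal entropy, strong irreducibility imposes no restriction on free ergodic
	$\ZZ^d$-systems; see Chandgotia and Meyerovitch \cite{CM21}. Part~\ref{thm:main:a} shows that this
	changes at the maximal entropy.
\item For Markov random fields, surface-order bounds on mutual information follow directly from the
	Markov property; see \cite{WVHC08}. Part~\ref{thm:main:a} needs no Markov property. It rests on
	local improvement along a set of positive density, the device behind the Lanford--Ruelle theorem in
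	\cite{BS94,BGMT}.
\item Hochman \cite{Hoc25} constructed strongly irreducible $\ZZ^2$-subshifts without periodic points.
	That is a topological contrast with dimension one, while ours concerns the measures of maximal
	entropy.
\item Our subshift constrains each connected cluster of sites separately. Subshifts of this kind
	appear in other contexts, for instance in \cite{GM26}, and the resulting weights resemble those of
	the random-cluster model. We analyse them with the contour resummation of Pirogov--Sinai theory
	\cite[Chap.~7]{FV17} and the backward construction of Fern\'andez, Ferrari and Garcia \cite{FFG01}.
\end{enumerate}

\begin{example}[Quasicrystals]
Codings of rotations of a torus by boxes, and subshifts generated by substitutions of constant cubic
shape, have polynomially many patterns on cubes. For $d\geq2$, each uniquely ergodic system of this
kind is therefore the Pinsker factor of the unique measure of maximal entropy of a strongly
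irreducible $\ZZ^d$-subshift.
\end{example}

\begin{example}[Three-dot shift]
Let $Y\subseteq(\ZZ/2\ZZ)^{\ZZ^2}$ be defined by $y_v+y_{v+(1,0)}+y_{v+(0,1)}=0$. A pattern on a square
is determined by two of its sides, so the area law holds. Thus one strongly irreducible subshift has
every invariant measure of $Y$ as the Pinsker factor of one of its measures of maximal entropy.
\end{example}

We now describe three applications.

\paragraph{Simplices of measures of maximal entropy.}
The measures of maximal entropy of a subshift form a non-empty metrizable Choquet simplex. Strong
irreducibility adds nothing to this.

\begin{corollary}
\label{cor:simplex}
Let $d\geq2$. Every non-empty metrizable Choquet simplex is affinely homeomorphic to the set of measures
of maximal entropy of a strongly irreducible $\ZZ^d$-subshift.
\end{corollary}

\paragraph{Pinsker factors of lower rank.}
Regard a $\ZZ^{d-1}$-action as a $\ZZ^d$-action in which the last generator acts trivially. For these
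systems we obtain an exact criterion.

\begin{corollary}
\label{cor:rank}
Let $d\geq2$, and let $\mathbf T$ be a free ergodic measure-preserving $\ZZ^{d-1}$-action on a standard
probability space. The following are equivalent.
\begin{enumerate}[label={\rm(\roman*)}]
\item $\mathbf T$ has finite entropy as a $\ZZ^{d-1}$-action.
\item $\mathbf T$ is the Pinsker factor of the unique measure of maximal entropy of some strongly
	irreducible $\ZZ^d$-subshift.
\item $\mathbf T$ is a factor of a measure of maximal entropy of some strongly irreducible
	$\ZZ^d$-subshift.
\end{enumerate}
\end{corollary}

\paragraph{Strong irreducibility and Gibbs measures.}
A standard example of a subshift without Gibbs measures is the sunny-side up shift, which is far from
strongly irreducible. Theorem~\ref{thm:main} transports its behaviour to a subshift with a safe symbol.
Hence the Markov hypothesis in the Lanford--Ruelle theorem of \cite{BGMT} cannot be traded for strong
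irreducibility. A related distinction between two notions of Gibbs measure is familiar for spanning
forests \cite{She06}.

\begin{corollary}
\label{cor:gibbs}
On every finitely presented amenable group that is not virtually cyclic, there is a strongly
irreducible subshift with a safe symbol that has a unique measure of maximal entropy, which is
Bernoulli, and has no invariant Gibbs measure for the zero interaction.
\end{corollary}

\section{Preliminaries}
\label{sec:prelim}

\subsection{Setting}

The Cayley graph has the edges $\{g,gs\}$ with $s\in S$, and $\dist$ is its graph metric. The words
\emph{path} and \emph{connected} refer to this graph. The $r$-neighbourhood of a set $U$ is written
$U^{+r}$. The group acts on configurations by $(gx)_k=x_{g^{-1}k}$. A F\o lner sequence is a sequence of
non-empty finite sets with $\abs{\partial F_n}=o(\abs{F_n})$.

A subshift $X$ is \emph{strongly irreducible with gap $R$} if, whenever $\dist(U,V)>R$ and $x,x'\in X$,
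some point of $X$ agrees with $x$ on $U$ and with $x'$ on $V$.

A \emph{process} is a random configuration over a finite alphabet whose law is invariant. Processes
that are considered together are jointly invariant. Along any F\o lner sequence, the entropy of a
process is $h(x)=\lim H(x_{F_n})/\abs{F_n}$, and $\htop(X)=\lim\log\abs{L_{F_n}(X)}/\abs{F_n}$. We use
the standard relations
\[
	h(x)\leq h(x,\zeta)\leq h(x)+h(\zeta),\qquad h(x\,|\,\zeta)=h(x,\zeta)-h(\zeta),
\]
the monotonicity of entropy under factor maps, and the variational principle, including the existence
of a measure of maximal entropy on every non-empty subshift \cite{KL16}.

\subsection{Relative Gibbs measures}

Let $\GG$ act measurably on a standard Borel space $\Theta$. A \emph{relative system} is a family of
non-empty closed sets $X_\theta$ of configurations over a finite alphabet such that
$X_{g\theta}=gX_\theta$ and $\Omega=\{(\theta,x):x\in X_\theta\}$ is measurable. It has the
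\emph{relative topological Markov property} if every finite set $U$ is contained in a finite set $U'$
with the following property: for all $\theta$ and all $x,x'\in X_\theta$ that agree on $U'\setminus U$,
the configuration equal to $x$ on $U'$ and to $x'$ off $U$ belongs to $X_\theta$. We need the following
cases of \cite[Thm.~1.2]{BGMT}, both for the zero interaction.

\begin{theorem}[Barbieri, G\'omez, Marcus and Taati]
\label{thm:BGMT}
Let $\GG$ be a countable amenable group.
\begin{enumerate}[label={\rm(\alph*)}]
\item\label{thm:BGMT:D} Every invariant Gibbs measure on a strongly irreducible subshift has maximal
	entropy.
\item\label{thm:BGMT:LR} Let $\Omega$ have the relative topological Markov property. Suppose that an
	invariant probability measure on $\Omega$ maximizes $h(x\,|\,\theta)$ among the invariant probability
	measures on $\Omega$ with the same marginal on $\Theta$. Then for every finite $V$, the conditional
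	law of $x_V$ given $(\theta,x_{\GG\setminus V})$ is almost surely uniform on the patterns that complete
	$x_{\GG\setminus V}$ to a point of $X_\theta$.
\end{enumerate}
\end{theorem}

\noindent
A \emph{Gibbs measure} on a subshift is a measure with the property in the conclusion
of~\ref{thm:BGMT:LR}, for a one-point space $\Theta$.

\subsection{Contours}
\label{sec:contours}

In this subsection, $\GG$ is finitely presented, amenable and not virtually cyclic. Such a group has one
end. Fix an integer $r\geq1$ such that $\GG$ has a presentation on $S$ with relators of length at most
$r$, and put $\Delta=\abs{B(r)}$.

A set is \emph{$r$-connected} if it is connected by jumps of length at most $r$. A \emph{contour} is a
non-empty finite $r$-connected set $\gamma$. Note that $\gamma^{+r}$ is connected. The unique infinite
component of $\GG\setminus\gamma$ is denoted by $\Ext\gamma$, and the union of the finite components by
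$\Int\gamma$. We set
\[
	\bar\gamma=\gamma\cup\Int\gamma,\qquad I(\gamma)=\Int\gamma\setminus\gamma^{+r}.
\]
Every site of $\bar\gamma$ with a neighbour outside $\bar\gamma$ belongs to $\gamma$. Two contours are
\emph{compatible} if their distance exceeds $r$. A family of contours is \emph{external} if the sets
$\bar\gamma$ are at pairwise distance greater than $r$.

\begin{lemma}[Geometry of contours]
\label{lem:geometry}\leavevmode
\begin{enumerate}[label={\rm(\alph*)}]
\item\label{geo:collar} For every component $D$ of $\GG\setminus\gamma$, the \emph{collar}
	$D\cap\gamma^{+r}$ is non-empty and connected.
\item\label{geo:nest} If $\gamma$ and $\gamma'$ are compatible, then $\bar\gamma'\subseteq I(\gamma)$, or
	$\bar\gamma\subseteq I(\gamma')$, or $\dist(\bar\gamma,\bar\gamma')>r$.
\item\label{geo:sea} For every external family, finite or not, the set
	$\GG\setminus\bigcup\bar\gamma$ is infinite and connected.
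\item\label{geo:count} If $g\in\bar\gamma$, then $\dist(g,\gamma)\leq r\abs{\gamma}$. At most $\Delta^{2k}$
	contours of size $k$ contain a given site $g$, and at most $\Delta^{3k}$ contours of size $k$ satisfy
	$g\in\bar\gamma$.
\end{enumerate}
\end{lemma}

\noindent
The proof is in Section~\ref{apx:geometry}. Consider a family of pairwise compatible contours in which
each site belongs to finitely many of the sets $\bar\gamma$. By~\ref{geo:nest}, the members for which
$\bar\gamma$ is maximal form an external family, and every other member $\gamma'$ satisfies
$\bar\gamma'\subseteq I(\gamma)$ for exactly one of them. We call them the \emph{outer} contours.

\section{Proof of the main theorem}
\label{sec:proof}

\subsection{The obstruction}

Let $X$, $R$, $\mu$ and $P$ be as in Theorem~\ref{thm:main}\ref{thm:main:a}. Let $x$ have law $\mu$, and
let $\zeta$ be its $P$-name, a process with $h(\zeta)=0$. For a finite set $U$, put
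$U^-=\{g\in U:\dist(g,\GG\setminus U)>R\}$. The next lemma says that knowledge of $\zeta$ cannot confine
$x_U$ to a small set of patterns.

\begin{lemma}
\label{lem:spread}
Let $U$ be finite and non-empty, and let $m>0$. For each $w\in P^U$, let $E_w\subseteq L_U(X)$ have at
most $m$ elements. Then
\[
	p:=\PP\big(x_U\in E_{\zeta_U}\big)\leq\frac{\ee\,m}{\abs{L_{U^-}(X)}} .
\]
\end{lemma}

\begin{proof}
We may assume $p>0$, so that $m\geq1$. Let $F$ run through a F\o lner sequence. Choose a maximal set $D$
such that the translates $gU$, $g\in D$, are disjoint and contained in $F$. Every $g$ with $gU\subseteq F$
lies in $DUU^{-1}$, so $\abs{D}\geq(1-o(1))\abs{F}/\abs{U}^2$.

Let $J$ be the random set of those $g\in D$ for which $(g^{-1}x)_U\in E_{(g^{-1}\zeta)_U}$, and let
$O=F\setminus JU$. By invariance, $\EE\abs{J}=p\abs{D}$ and $H(J)\leq\abs{D}\,p\log(\ee/p)$. Given
$\zeta_F$ and $J$, there are at most $m$ choices for $x$ on each $gU$ with $g\in J$. Hence
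\begin{equation}
\label{eq:spread1}
	H(x_F)\leq H(\zeta_F)+H(J)+H(x_O\,|\,J)+p\abs{D}\log m .
\end{equation}

Now modify $x$. For each $g\in J$, choose a uniformly distributed pattern in $L_{gU^-}(X)$, independently
of everything else. Strong irreducibility lets us insert it while changing the configuration only inside
$gU$. Doing so for one $g$ after another produces a random point $x'\in X$ with $x'_O=x_O$. Therefore
\begin{equation}
\label{eq:spread2}
	\log\abs{L_F(X)}\geq H(x'_F\,|\,J)\geq H(x_O\,|\,J)+p\abs{D}\log\abs{L_{U^-}(X)} .
\end{equation}
Since $\mu$ has maximal entropy, $\log\abs{L_F(X)}-H(x_F)=o(\abs{F})$. Also $H(\zeta_F)=o(\abs{F})$.
Combining \eqref{eq:spread1} and \eqref{eq:spread2}, dividing by $p\abs{D}$ and passing to the limit gives
$\log(\abs{L_{U^-}(X)}/m)\leq\log(\ee/p)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{thm:main:a}]
Choose a map $\varphi\colon X\to P$ that depends on finitely many coordinates and satisfies
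$\PP(\varphi(x)\neq\zeta_{1_\GG})\leq\varepsilon^2/8$. Let $U=F_n$. To each $u\in L_U(X)$ associate a name
$\hat u\in P^U$, by applying $\varphi$ at every site whose window lies in $U$ and using a fixed symbol at the
other sites. For large $n$, the expected normalized Hamming distance between $\widehat{x_U}$ and $\zeta_U$
is at most $\varepsilon^2/4$.

For $w\in P^U$, let $G_w$ be the set of $u\in L_U(X)$ such that $\hat u$ is within distance $\varepsilon$ of
$w$. Markov's inequality gives $\PP(x_U\notin G_{\zeta_U})\leq\varepsilon/4$. Put
$m=\varepsilon\abs{L_{U^-}(X)}/(4\ee)$. Apply Lemma~\ref{lem:spread} with $E_w=G_w$ if $\abs{G_w}\leq m$, and
$E_w=\varnothing$ otherwise. We obtain
\[
	\PP\big(\abs{G_{\zeta_U}}\leq m\big)\leq\varepsilon/4+\varepsilon/4=\varepsilon/2 .
\]

Draw $M=\lceil m^{-1}\abs{L_U(X)}\log(2/\varepsilon)\rceil$ independent uniform elements $u_1,\ldots,u_M$ of
$L_U(X)$. A set $G_w$ with more than $m$ elements is missed by all of them with probability at most
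$\varepsilon/2$. So for some outcome of the draw, the balls of radius $\varepsilon$ around
$\hat u_1,\ldots,\hat u_M$ contain $\zeta_U$ with probability at least $1-\varepsilon$. Thus
$N_P(U,\varepsilon)\leq M$. Finally,
\[
	\abs{L_U(X)}\big/\abs{L_{U^-}(X)}\leq\abs{\Sigma}^{\abs{U\setminus U^-}}
	\leq\abs{\Sigma}^{\abs{B(R)}\abs{\partial U}} ,
\]
and the assertion follows.
\end{proof}

\subsection{The subshift}
\label{sec:subshift}

For the rest of this section, $\GG$ is as in Section~\ref{sec:contours}, and $Y\subseteq A^\GG$ is a
non-empty subshift satisfying \eqref{eq:area}. Fix an integer $\lambda$ so large that
\begin{equation}
\label{eq:tau}
	\tau:=\ee^{K\abs{S}}/\lambda\leq 1/(8\Delta^3) .
\end{equation}
Write $[\lambda]=\{1,\ldots,\lambda\}$ and $\Sigma=\{\ast\}\cup(A\times[\lambda])$. A site carrying $\ast$ is
\emph{closed}. A site carrying $(a,i)$ is \emph{open}, with \emph{label} $a$ and \emph{decoration} $i$. A
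\emph{cluster} is a connected component of the set of open sites. Define
\[
	X=\big\{x\in\Sigma^\GG:\text{ the labels on each cluster of $x$ extend to a point of $Y$}\big\}.
\]
By compactness of $Y$, it is equivalent to impose this condition on all finite connected sets of open
sites. So $X$ is a subshift. The symbol $\ast$ is safe. Moreover $X$ is strongly irreducible with gap~$1$,
since two patterns at distance greater than $1$ can be combined by closing all remaining sites.

The plan is as follows. Closing a site costs $\log\lambda$ in entropy. Cutting out a finite region gains
entropy, because the labels inside become independent of those outside, but by the area law the gain is
smaller than the cost. So a measure of maximal entropy should consist of one infinite cluster, which
carries an exact point of $Y$, and of finite holes. Since $X$ need not have the Markov property, the
Lanford--Ruelle theorem does not apply to it. We shall apply its relative version instead, placing the
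point of $Y$ and the large holes in the environment.

For a finite set $C$, put $w(C)=\abs{L_C(Y)}$. This is an increasing function of $C$. For a finite set
$\Gamma$, declare the sites of $\Gamma$ closed and all other sites open, and define
\[
	W(\Gamma)=\lambda^{-\abs{\Gamma}}\prod_{C\text{ finite cluster}}w(C).
\]
The \emph{contours of} $\Gamma$ are its $r$-connected components.

\begin{lemma}[Peierls estimate]
\label{lem:peierls}
If $\gamma$ is a contour of a finite set $\Gamma$, then
$W(\Gamma)\leq\tau^{\abs{\gamma}}\,W(\Gamma\setminus\gamma)$.
\end{lemma}

\begin{proof}
All sites of $\gamma^{+r}\setminus\gamma$ are open. By Lemma~\ref{lem:geometry}\ref{geo:collar}, each component
$D$ of $\GG\setminus\gamma$ contains exactly one cluster $C_D$ adjacent to $\gamma$. Opening $\gamma$ merges it
with all the $C_D$ into a single cluster $C'$ and leaves the other clusters unchanged. The cluster $C'$ is
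finite exactly when $C_{\Ext\gamma}$ is finite, and in that case $w(C_{\Ext\gamma})\leq w(C')$. Hence
\[
	\frac{W(\Gamma)}{W(\Gamma\setminus\gamma)}
	\leq\lambda^{-\abs{\gamma}}\prod_{D\text{ finite}}w(D)
	\leq\lambda^{-\abs{\gamma}}\exp\Big(K\sum_{D\text{ finite}}\abs{\partial D}\Big).
\]
The sets $\partial D$ are disjoint and consist of edges with an endpoint in $\gamma$, so the sum is at most
$\abs{S}\abs{\gamma}$.
\end{proof}

For a finite set $V$, let $\mathcal C_V$ be the set of contours with $\bar\gamma\subseteq V$. Let $Z(V)$ be the
sum of $W(\Gamma)$ over all $\Gamma$ whose contours belong to $\mathcal C_V$.

A \emph{filling} of a contour $\gamma$ is a pattern in $L_{\bar\gamma}(X)$ that is closed on $\gamma$ and open on
$\Int\gamma\cap\gamma^{+r}$. A filling determines its contour, which is the $r$-connected component of closed
sites that contains the inner boundary of the support. A contour together with a filling is a \emph{hole}.

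A \emph{hole configuration} is a configuration $b$ over the disjoint union $\Sigma\sqcup[\lambda]$ obtained as
follows. Choose an external family of contours, place a filling on each $\bar\gamma$, and place symbols of
$[\lambda]$ on the remaining sites. These remaining sites form the \emph{sea}. The sets $\bar\gamma$ can be
recovered from $b$ as the $r$-connected components of the complement of the sea.

For $y\in Y$ and a hole configuration $b$, define $\Psi(y,b)\in\Sigma^\GG$ by
\[
	\Psi(y,b)_g=\begin{cases}(y_g,b_g)&\text{if $g$ is in the sea,}\\ b_g&\text{otherwise.}\end{cases}
\]
By Lemma~\ref{lem:geometry}\ref{geo:sea}, the sea is an infinite cluster of $\Psi(y,b)$. Every other cluster
lies inside one hole. Thus $\Psi(y,b)\in X$, and $b$ is a measurable equivariant function of $\Psi(y,b)$.
Taking $y$ to be any process in $Y$ independent of $b$, we conclude that
\begin{equation}
\label{eq:upper}
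	h(b)\leq\htop(X)\qquad\text{for every process $b$ with values in the hole configurations.}
\end{equation}

\subsection{Measures of maximal entropy have finite holes}

\begin{lemma}
\label{lem:finite}
Let $x$ be a process in $X$ of maximal entropy. Almost surely, every $r$-connected component $\gamma$ of closed
sites is finite, and every site belongs to finitely many of the sets $\bar\gamma$.
\end{lemma}

\begin{proof}
Fix $n\geq 1$. Let $p_n$ be the probability that $1_\GG$ lies in an $r$-connected component of closed sites of
size at least $n$, possibly infinite. For a finite set $\Gamma$, let $M(\Gamma)$ be the total size of those
contours of $\Gamma$ that have at least $n$ sites.

Let $V$ run through a F\o lner sequence of sets with connected complement. Such a sequence is obtained from any
F\o lner sequence by adding the finite components of the complements. For these sets,
$Z(V)=\sum_{\Gamma\subseteq V}W(\Gamma)$. Remove the large contours of $\Gamma$ one at a time, using
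Lemma~\ref{lem:peierls}. With Lemma~\ref{lem:geometry}\ref{geo:count} and \eqref{eq:tau}, this gives
\begin{equation}
\label{eq:moment}
	\sum_{\Gamma\subseteq V}W(\Gamma)\,\ee^{M(\Gamma)}
	\leq Z(V)\prod_{\gamma\subseteq V,\ \abs{\gamma}\geq n}\big(1+(\ee\tau)^{\abs{\gamma}}\big)
	\leq Z(V)\,\ee^{\delta_n\abs{V}},
	\qquad\delta_n=2\Big(\frac{\ee}{8\Delta}\Big)^n .
\end{equation}
We also have
\begin{equation}
\label{eq:ZL}
	\lambda^{\abs{V}}Z(V)\leq\abs{L_V(X)} .
\end{equation}
Indeed, the finite clusters of a set $\Gamma\subseteq V$ lie in $V$. So $\lambda^{\abs{V}}W(\Gamma)$ counts the
patterns of $L_V(X)$ with closed set $\Gamma$ in which the sites of the infinite cluster take their labels from
one fixed point of $Y$.

Let $F$ be the set of sites of $V$ with no neighbour outside $V$, so that $\abs{V\setminus F}=o(\abs{V})$. For
$u\in L_F(X)$, let $\Gamma(u)$ be the union of $V\setminus F$ and the closed sites of $u$. The finite clusters of
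$\Gamma(u)$ are exactly the clusters of $u$. Therefore the number of patterns $u$ with $\Gamma(u)=\Gamma$ is either
$0$ or $\lambda^{\abs{V}}W(\Gamma)$. Jensen's inequality, \eqref{eq:moment} and \eqref{eq:ZL} yield
\[
	H(x_F)+\EE M(\Gamma(x_F))\leq\log\sum_{u\in L_F(X)}\ee^{M(\Gamma(u))}
	\leq\log\abs{L_V(X)}+\delta_n\abs{V}.
\]
Suppose that $gB(rn)\subseteq F$ and that $g$ lies in a closed component of $x$ of size at least $n$. Then $g$ is
counted in $M(\Gamma(x_F))$. Hence $\EE M(\Gamma(x_F))\geq(p_n-o(1))\abs{V}$. Dividing by $\abs{V}$ and using
$h(x)=\htop(X)$, we find that $p_n\leq\delta_n$.

In particular, all closed components are almost surely finite. If a component $\gamma$ of size $n$ satisfies
$1_\GG\in\bar\gamma$, then it meets $B(rn)$. The probability that there is such a component is at most
$\Delta^np_n\leq2(\ee/8)^n$, which is summable. The Borel--Cantelli lemma and invariance finish the proof.
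\end{proof}

\begin{lemma}
\label{lem:decompose}
Every measure of maximal entropy on $X$ is the law of $\Psi(y,b)$ for some jointly invariant pair $(y,b)$, where
$y\in Y$ and $b$ is a hole configuration with $h(b)=\htop(X)$.
\end{lemma}

\begin{proof}
Let $x$ have the given law. By Lemma~\ref{lem:finite}, the closed components of $x$ have outer contours, and $x$
restricts to a filling on each of them. Erasing the labels on the remaining sites gives a hole configuration $b$,
which is a factor of $x$. Its sea is a cluster of $x$, so the labels on it extend to a point $y\in Y$. Choose the
lexicographically least one, for a fixed enumeration of $\GG$.

The law of $(x,b,y)$ is carried by the closed invariant set of triples in which $x_g=(y_g,b_g)$ whenever
$b_g\in[\lambda]$, and $x_g=b_g$ otherwise. Any limit of its F\o lner averages is invariant, is carried by the same
set, and has the same marginal on $(x,b)$. For this limit, $\htop(X)=h(x)\leq h(b)+h(y)=h(b)$. Equality follows
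from \eqref{eq:upper}.
\end{proof}

\subsection{The Bernoulli factor}

Let $z(\gamma)$ be $\lambda^{-\abs{\bar\gamma}}$ times the number of fillings of $\gamma$. Sorting the fillings by
their closed sites gives
\[
	z(\gamma)=\sum_{\Gamma'\subseteq I(\gamma)}W(\gamma\cup\Gamma').
\]
By Lemma~\ref{lem:geometry}\ref{geo:sea}, each finite cluster of a finite set $\Gamma$ lies inside one outer contour.
So $W(\Gamma)$ is the product of the weights $W(\Gamma\cap\bar\gamma)$ over the outer contours, and
\begin{equation}
\label{eq:external}
	Z(V)=\sum_{\mathcal H\subseteq\mathcal C_V\text{ external}}\ \prod_{\gamma\in\mathcal H}z(\gamma).
\end{equation}
Let $\rho_V$ be the law of the following random hole configuration. Choose an external family in $\mathcal C_V$ with
probability proportional to its term in \eqref{eq:external}. Then choose the fillings and the symbols of the sea
uniformly and independently.

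\begin{proposition}
\label{prop:rho}
There is an invariant probability measure $\rho$ on the hole configurations with the following properties.
\begin{enumerate}[label={\rm(\alph*)}]
\item\label{rho:fiid} $\rho$ is a factor of an i.i.d.\ process, and $1_\GG$ lies in the sea with probability at least
	$1/2$.
\item\label{rho:limit} For every cylinder set $E$, the supremum of $\abs{\rho_V(E)-\rho(E)}$ over the finite sets
	$V\supseteq B(\ell)$ tends to $0$ as $\ell\to\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Resummation.}
Put $\kappa(\gamma)=z(\gamma)/Z(I(\gamma))$. By Lemma~\ref{lem:geometry}\ref{geo:nest}, the contours of any
$\Gamma'\subseteq I(\gamma)$ belong to $\mathcal C_{I(\gamma)}$. Hence
$Z(I(\gamma))=\sum_{\Gamma'\subseteq I(\gamma)}W(\Gamma')$, and Lemma~\ref{lem:peierls} gives
$\kappa(\gamma)\leq\tau^{\abs{\gamma}}$. Since $\sum_{k\geq1}k8^{-k}<1/2$, Lemma~\ref{lem:geometry}\ref{geo:count} and
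\eqref{eq:tau} imply that for every site $g$ and every contour $\gamma$,
\begin{equation}
\label{eq:small}
	\sum_{\gamma':\,g\in\bar\gamma'}\abs{\gamma'}\kappa(\gamma')\leq\frac12,
	\qquad
	\sum_{\gamma':\,\dist(\gamma,\gamma')\leq r}\abs{\gamma'}\kappa(\gamma')\leq\frac{\abs{\gamma}}2 .
\end{equation}

A family of pairwise compatible contours in $\mathcal C_V$ consists of an external family and, for each of its members
$\gamma$, a pairwise compatible family in $\mathcal C_{I(\gamma)}$. Substitute $z(\gamma)=\kappa(\gamma)Z(I(\gamma))$ in
\eqref{eq:external} and use induction on $\abs{V}$. This shows that $Z(V)$ is the sum of $\prod\kappa(\gamma)$ over the
pairwise compatible families in $\mathcal C_V$. Let $\pi_V$ be the probability measure on these families with weights
proportional to $\prod\kappa(\gamma)$. The same substitution shows that the outer contours under $\pi_V$ are distributed
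as the contours under $\rho_V$.

\smallskip\noindent
\emph{Backward construction.}
Give each contour $\gamma$ an independent Poisson clock of rate $1$ on $\RR$. Independently, mark each of its rings as an
\emph{attempt} with probability $\kappa(\gamma)/(1+\kappa(\gamma))$, and attach to each ring a uniform filling of $\gamma$.
Consider an attempt of $\gamma$ at time $t$. For each contour $\gamma'\neq\gamma$ incompatible with $\gamma$, the last ring
of $\gamma'$ before $t$ is called a \emph{parent} of this attempt if it is itself an attempt.

Fix a site $g$. Start from the last rings before time $0$ of the contours $\gamma_0$ with $g\in\bar\gamma_0$, keep those that
are attempts, and follow parents. Given a sequence $\gamma_0,\ldots,\gamma_k$, the rings that one visits have strictly
decreasing times and are thus distinct. They are all attempts with probability at most $\prod_i\kappa(\gamma_i)$. By
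\eqref{eq:small}, the expected number of chains of parents with $k$ steps is at most $2^{-k-1}$. So the set of attempts
reached from $g$, which we call the \emph{clan} of $g$, is almost surely finite.

Call an attempt \emph{successful} if none of its parents is successful. This recursion terminates on each clan. Say that a
contour is \emph{present} if its last ring before time $0$ is a successful attempt.

If only the clocks of $\mathcal C_V$ are used, this procedure is the stationary heat-bath dynamics for $\pi_V$. The present
contours then have law $\pi_V$. Keep the outer ones, give each the filling attached to its last ring, and put independent
uniform symbols on the sea. The resulting configuration $b^V$ has law $\rho_V$.

If all the clocks are used, the present contours are pairwise compatible, and each site lies in finitely many of the sets
$\bar\gamma$. The same rule, with the same symbols for the sea, then defines a hole configuration $b$. Let $\rho$ be its law.
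We have $b^V_g=b_g$ whenever $\mathcal C_V$ contains all contours in the clan of $g$. This proves~\ref{rho:limit}. The first
bound in \eqref{eq:small} shows that $1_\GG$ is in the sea with probability at least $1/2$.

Finally, the marked clock of $\gamma$ can be generated as the superposition of independent marked clocks of rate
$1/\abs{\gamma}$, one for each pair $(g,\gamma)$ with $g\in\gamma$. The group acts freely on these pairs. So all the randomness
forms an i.i.d.\ process indexed by $\GG$, and $b$ is an equivariant function of it.
\end{proof}

By the theorem of Ornstein and Weiss \cite{OW87}, a factor of an i.i.d.\ process over an infinite amenable group is isomorphic
to a Bernoulli shift. We let $\mathbf B$ be the system defined by $\rho$.

\subsection{Maximal entropy determines the holes}

\begin{proposition}
\label{prop:rigid}
Let $b$ be a process with values in the hole configurations such that $h(b)=\htop(X)$. Let $\zeta$ be a process, jointly
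invariant with $b$, such that $h(\zeta)=0$. Then $b$ has law $\rho$ and is independent of $\zeta$.
\end{proposition}

\begin{proof}
\emph{A relative system.}
Fix a finite set $V$ and an integer $n\geq\diam V$. Call a hole \emph{large} if $\diam\bar\gamma>n$. Let $\beta$ be the
configuration that shows the large holes of $b$, with their fillings, and is blank elsewhere. Put $\theta=(\zeta,\beta)$. The
possible values of $\theta$ form an invariant Borel subset $\Theta$ of a full shift. Let $X_\theta$ be the set of hole
configurations whose large holes are exactly those of $\beta$. It is non-empty, and it depends measurably and equivariantly on
$\theta$.

A configuration $c$ belongs to $X_\theta$ if and only if the following hold.
\begin{enumerate}[label={\rm(\roman*)}]
\item $c$ agrees with $\beta$ on each large hole, and has symbols of $[\lambda]$ on the rest of the $r$-neighbourhood of that
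	hole.
\item For every other site $g$ with $c_g\in\Sigma$, the $r$-connected component of $g$ in $\{k:c_k\in\Sigma\}$ has diameter at
	most $n$ and is a hole.
\end{enumerate}
Given $\theta$, condition (i) restricts single sites, and condition (ii) at $g$ depends only on the ball of radius $n+r$ around
$g$. Hence $X_\theta$ is closed, and the relative topological Markov property holds with $U'=U^{+2(n+r)}$.

Let $(\theta,b')$ be jointly invariant, with $b'\in X_\theta$ and with $\theta$ distributed as before. Since $\beta$ is a factor of
$b'$, inequality \eqref{eq:upper} gives
\[
	h(b'\,|\,\theta)=h(b',\zeta)-h(\theta)\leq\htop(X)-h(\theta)=h(b)-h(\theta)\leq h(b\,|\,\theta).
\]
So Theorem~\ref{thm:BGMT}\ref{thm:BGMT:LR} applies to $(\theta,b)$. Given $\theta$ and $b_{\GG\setminus V}$, the pattern $b_V$ is
uniform among the completions that lie in $X_\theta$.

\smallskip\noindent
\emph{The conditional law of the holes.}
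Let $\mathcal O$ be the family of those holes of $b$, with their fillings, that are not contained in $V$. It includes all large
holes. Let $V'$ be the set of sites of $V$ at distance greater than $r$ from all holes of $\mathcal O$. Condition in addition on
$\mathcal O$. The law of $b_V$ is then uniform among the completions with this value of $\mathcal O$.

Such a completion consists of an arbitrary external family $\mathcal H\subseteq\mathcal C_{V'}$, arbitrary fillings of its members,
and arbitrary symbols of $[\lambda]$ on the sites of $V$ that belong to no hole. The number of completions with a given $\mathcal H$
is therefore proportional to $\prod_{\gamma\in\mathcal H}z(\gamma)$. Thus, given $(\zeta,\mathcal O,b_{\GG\setminus V})$, the pattern
$b_{V'}$ has the same law as under $\rho_{V'}$.

\smallskip\noindent
\emph{Passing to the limit.}
Let $E$ be a cylinder set with base in $B(\ell)$, and let $\eta(\ell)$ be the supremum in
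Proposition~\ref{prop:rho}\ref{rho:limit}. By the previous step,
\[
	\EE\,\big\lvert\PP(b\in E\,|\,\zeta)-\rho(E)\big\rvert\leq\eta(\ell)+\PP\big(B(\ell)\not\subseteq V'\big).
\]
Only finitely many holes meet $B(\ell+r)$, and each is finite. So the last probability tends to $0$ as $V$ increases to $\GG$.
Letting $\ell\to\infty$ afterwards, we get $\PP(b\in E\,|\,\zeta)=\rho(E)$ almost surely.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{thm:main:b}]
For an invariant probability measure $\nu$ on $Y$, let $\mu_\nu$ be the image of $\nu\times\rho$ under $\Psi$.

Take a measure of maximal entropy on $X$ and a pair $(y,b)$ as in Lemma~\ref{lem:decompose}. Proposition~\ref{prop:rigid} with
$\zeta=y$ shows that $(y,b)$ has law $\nu\times\rho$ for some $\nu$. So the measure is $\mu_\nu$, and $\rho$ has entropy $\htop(X)$.
Conversely, every $\mu_\nu$ has $\rho$ as a factor, and hence has maximal entropy.

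Next we recover $y$ from $x=\Psi(y,b)$, by a filtering argument that goes back to Furstenberg \cite{Fur67}. Suppose that
$\mu_\nu=\mu_{\nu'}$, where possibly $\nu'=\nu$. Form the relatively independent joining of $\nu\times\rho$ and $\nu'\times\rho$ over
their common factor $x$. Since $b$ is a function of $x$, we obtain jointly invariant processes $(y,y',b)$ with
$\Psi(y,b)=\Psi(y',b)$. In particular, $y$ and $y'$ agree on the sea. The process $\zeta=(y,y')$ has zero entropy, so it is
independent of $b$ by Proposition~\ref{prop:rigid}. Therefore
\[
	0=\PP\big(y_{1_\GG}\neq y'_{1_\GG}\text{ and $1_\GG$ is in the sea}\big)\geq\tfrac12\,\PP\big(y_{1_\GG}\neq y'_{1_\GG}\big),
\]
and $y=y'$ almost surely. It follows that $\nu=\nu'$. It also follows that $y$ is almost surely a function of $x$, because two
conditionally independent copies of it coincide. Hence $\Psi$ is an isomorphism from $(Y,\nu)\times\mathbf B$ to $(X,\mu_\nu)$.

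The map $\nu\mapsto\mu_\nu$ is thus an affine bijection onto the measures of maximal entropy. It is continuous, since the
$\mu_\nu$-measure of a cylinder with base $U$ is the $\nu$-integral of a function of $y_U$. By compactness it is a homeomorphism.

It remains to identify the Pinsker factor. The factor $y$ has zero entropy. Let $\zeta$ be any zero-entropy process that is a factor
of $x$. By Proposition~\ref{prop:rigid}, the pair $(y,\zeta)$ is independent of $b$. Conditionally on $y$, the process $\zeta$ is both
a function of $b$ and independent of $b$, so it is constant. Thus $\zeta$ is a function of $y$.
\end{proof}

\section{Simplices of measures of maximal entropy}

\begin{proof}[Proof of Corollary~\ref{cor:simplex}]
By a theorem of Downarowicz \cite{Dow91}, every non-empty metrizable Choquet simplex is affinely homeomorphic to the set of invariant
probability measures of a subshift $Y_0\subseteq\{0,1\}^\ZZ$. Let $Y$ be the $\ZZ^d$-subshift of the configurations
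$(v_1,\ldots,v_d)\mapsto t_{v_1}$ with $t\in Y_0$. It has the same simplex of invariant measures as $Y_0$. It has at most $2^n$ patterns
on a cube of side $n$, so it satisfies the area law when $d\geq2$. Apply Theorem~\ref{thm:main}\ref{thm:main:b}.
\end{proof}

\section{Pinsker factors of lower rank}

\begin{proof}[Proof of Corollary~\ref{cor:rank}]
Assume (i). By the Jewett--Krieger theorem in the form due to Rosenthal \cite{Ros88}, a free ergodic action of an amenable group with
finite entropy is isomorphic to a uniquely ergodic subshift over a finite alphabet. Let $Y_0\subseteq A^{\ZZ^{d-1}}$ be such a model of
$\mathbf T$. Extend its configurations to $\ZZ^d$ by making them constant in the last direction. The resulting subshift is uniquely
ergodic and has at most $\abs{A}^{n^{d-1}}$ patterns on a cube of side $n$. Theorem~\ref{thm:main}\ref{thm:main:b} gives (ii).
Clearly (ii) implies (iii).

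Assume (iii), for a subshift with alphabet $\Sigma$ and gap $R$. Let $P$ be a finite partition for $\mathbf T$, and let $Q_n=[0,n)^d$.
The $P$-names are constant in the last direction, so $P$ has zero entropy for the $\ZZ^d$-action. Since
$\abs{\partial Q_n}=2dn^{d-1}$, Theorem~\ref{thm:main}\ref{thm:main:a} gives, for every $\varepsilon\in(0,1/4)$,
\[
	\limsup_{n\to\infty}\frac{\log N_P(Q_n,\varepsilon)}{n^{d-1}}\leq c:=2d\,\abs{B(R)}\log\abs{\Sigma}.
\]
Two such names in the same $\varepsilon$-ball differ on at most a fraction $2\varepsilon$ of the face $[0,n)^{d-1}$. Hence a set of at most
\[
	N_P(Q_n,\varepsilon)\exp\Big(n^{d-1}\big(H_2(2\varepsilon)+2\varepsilon\log\abs{P}\big)\Big)
\]
names over the face has probability at least $1-\varepsilon$, where $H_2$ is the binary entropy function. By the Shannon--McMillan
theorem, the entropy of $P$ for the $\ZZ^{d-1}$-action is at most $c+H_2(2\varepsilon)+2\varepsilon\log\abs{P}$. Let $\varepsilon\to0$ and
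take the supremum over $P$. The entropy of $\mathbf T$ is at most $c$.
\end{proof}

\section{Strong irreducibility and Gibbs measures}

\begin{proof}[Proof of Corollary~\ref{cor:gibbs}]
Let $Y\subseteq\{0,1\}^\GG$ consist of the configurations with at most one symbol $1$. Then $\abs{L_U(Y)}=\abs{U}+1$. A finitely generated
group that is not virtually cyclic has at least quadratic growth \cite{WvdD84}. The isoperimetric inequality of Coulhon and
Saloff-Coste \cite{CSC93} then gives $\abs{\partial U}\geq c\abs{U}^{1/2}$ for some $c>0$. So $Y$ satisfies the area law.

The only invariant measure on $Y$ is the point mass at the zero configuration. Hence the subshift $X$ of Section~\ref{sec:subshift} has
a unique measure of maximal entropy $\mu$, and $\mu$ is Bernoulli. By Theorem~\ref{thm:BGMT}\ref{thm:BGMT:D}, no other measure can be an
invariant Gibbs measure.

Let $E$ be the set of $x\in X$ in which an infinite cluster contains the label $1$. Then $\mu(E)=0$. On the other hand, $1_\GG$ lies in the
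sea with probability at least $1/2$. On that event, changing the label at $1_\GG$ to $1$ produces a point of $E$. If $\mu$ were Gibbs,
its conditional law at the site $1_\GG$ would give $\mu(E)\geq1/(2\abs{\Sigma})$, a contradiction.
\end{proof}

\appendix
\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:geometry}}
\label{apx:geometry}

\ref{geo:collar}
This is Tim\'ar's argument \cite{Tim13}, and it is the only place where finite presentation is used. The collar is non-empty because
$D$ is adjacent to $\gamma$. Let $a\neq a'$ belong to it. Join them by a path $\alpha$ in $D$ and by a path $\alpha'$ in $\gamma^{+r}$.
As a set of edges modulo $2$, the closed walk $\alpha+\alpha'$ is a sum of relator loops, each of diameter at most $r$. Let $\sigma'$ be
the sum of the loops that meet $\gamma$, and $\sigma$ the sum of the others. Then $\alpha+\sigma=\alpha'+\sigma'$. The left side avoids
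$\gamma$, and the right side lies in $\gamma^{+r}$. This edge set has odd degree exactly at $a$ and $a'$. So it contains a path from $a$
to $a'$ in $\gamma^{+r}\setminus\gamma$, and this path stays in $D$.

\ref{geo:nest}
The connected set $\gamma'^{+r}$ avoids $\gamma$, so $\gamma'$ lies in one component of $\GG\setminus\gamma$. The same holds with the roles
exchanged.

Suppose that $\gamma'\subseteq\Int\gamma$. The set $\gamma^{+r}\cup\Ext\gamma$ is connected and infinite, and it avoids $\gamma'$. It is
therefore contained in $\Ext\gamma'$, which means that $\bar\gamma'\subseteq I(\gamma)$. The case $\gamma\subseteq\Int\gamma'$ is symmetric.

In the remaining case, each contour lies in the exterior of the other. The connected set $\bar\gamma'\cup\gamma'^{+r}$ then avoids
$\gamma$, so it lies in $\Ext\gamma$. Thus $\bar\gamma$ and $\bar\gamma'$ are disjoint. A shortest path between them starts in $\gamma$ and
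ends in $\gamma'$, so its length exceeds $r$.

\ref{geo:sea}
Let $T=\GG\setminus\bigcup\bar\gamma$. The exterior collar $\Ext\gamma\cap\gamma^{+r}$ of every member of the family is contained in $T$, and
it is connected by~\ref{geo:collar}. Join two sites of $T$ by a path. Each passage of the path through some $\bar\gamma$ is preceded and
followed by a site of the exterior collar of $\gamma$, and can be replaced by a detour in that collar. So $T$ is connected. If the family
is finite, then $T$ is cofinite. If it is infinite, then $T$ contains sites adjacent to infinitely many disjoint contours. In both cases
$T$ is infinite.

\ref{geo:count}
An infinite Cayley graph has a bi-infinite geodesic through every site $g$. If $g\in\Int\gamma$, both halves of this geodesic meet
$\gamma$. Hence $\dist(g,\gamma)\leq\diam\gamma\leq r\abs{\gamma}$. A contour of size $k$ that contains $g$ is the range of a walk from $g$
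with $2(k-1)$ jumps of length at most $r$, so there are at most $\Delta^{2k}$ such contours. The last bound follows because
$\abs{B(rk)}\leq\Delta^k$.
\qed

\subsection{The area law on $\ZZ^d$ can be tested on cubes}
\label{apx:cubes}

If \eqref{eq:area} holds, then $\log\abs{L_{[0,n)^d}(Y)}\leq2dKn^{d-1}$. For the converse we use a discrete form of Gustin's boxing
inequality \cite{Gus60}. Suppose that $\log\abs{L_{[0,n)^d}(Y)}\leq K_0n^{d-1}$ for all $n\geq1$, and let $U$ be finite.

For each $v\in U$, take the largest dyadic cube containing $v$ in which $U$ has density at least $1/2$, and pass to its dyadic parent. In
the parent, $U$ has density $a\in[2^{-d-1},1/2)$. The parents that are maximal under inclusion are disjoint and cover $U$.

Let $Q$ be one of them, of side $n$. Join each site of $Q\cap U$ to each site of $Q\setminus U$ by the path that corrects the coordinates
one at a time, in a fixed order. Each of these $a(1-a)n^{2d}$ paths uses an edge of $\partial U$ inside $Q$, and each edge is used by at
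most $n^{d+1}$ paths. So $Q$ contains at least $2^{-d-2}n^{d-1}$ edges of $\partial U$. Summing over the cubes gives
\[
	\log\abs{L_U(Y)}\leq\sum_Q\log\abs{L_Q(Y)}\leq2^{d+2}K_0\abs{\partial U}. \qquad\qed
\]

\end{document}
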